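\documentclass[preprint,10pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\np}{\nabla^{\perp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Np}{\mathcal N_p}

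\begin{document}
\begin{frontmatter}

\title{Necessary and sufficient conditions for the divergence-form reduction\\
of planar advection--diffusion operators with local defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-a:D^2+b\cdot\nabla$ on $\R^2$, where $a=a^\per+a^\e$, $b=b^\per+b^\e$ and the periodic drift is centered. Huang and Ma showed that if the defects lie in $L^M$ with $M<2$, then multiplication by an invariant density $m$ turns $L$ into a divergence-form operator with a localized defect. We replace their sufficient condition by necessary and sufficient ones. For defects in the critical space $L^2$, the positive invariant density is unique up to a factor, and
\[
 m=m^\per e^{-\phi+o(1)}\qquad\text{at infinity},
\]
where $\phi$ is an explicit, possibly unbounded, linear potential of the defects. We characterize when the reduced coefficient is bounded and coercive, when its defect vanishes at infinity, and when its defect lies in $L^p$, $2<p<\infty$. The last condition is linear in $(a^\e,b^\e)$. For defects with any finite integrability exponent, we show that an $L^p$ reduction exists exactly when correctors with defect gradient in $L^p$ exist, and that beyond $L^2$ no linear criterion is possible. The main tool is a Wente inequality for maps into the hyperbolic plane. For $-\Delta+b\cdot\nabla$ it gives $\osc(\log m+\Delta^{-1}\dv b)\le\|b\|_{L^2}^2/(4\pi)$, with the optimal constant and no smallness assumption.
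\end{abstract}

\begin{keyword}
homogenization \sep local defects \sep advection--diffusion \sep invariant measure \sep Wente inequality \sep Hodge decomposition
\MSC[2020] 35B27 \sep 35J15 \sep 35B45 \sep 35Q84
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper concerns the planar operator
\begin{equation}\label{eq:L}
 Lu=-a:D^2u+b\cdot\nabla u,\qquad a=a^\per+a^\e,\qquad b=b^\per+b^\e .
\end{equation}
Its periodic part $L^\per$ has an invariant density $m^\per$, and we assume that $\avg{m^\per b^\per}=0$. We ask for which defects there are a positive function $m$ and a skew-symmetric field $B$ such that
\begin{equation}\label{eq:red}
 mLu=-\dv(A\nabla u),\qquad A=ma-B,
\end{equation}
where $m$ and $A$ are localized perturbations of their periodic counterparts.

Identity \eqref{eq:red} gives access to the divergence-form theory of Avellaneda and Lin \cite{AL} and to its extension to local defects by Blanc, Le Bris and Lions \cite{BLL1}. The latter authors obtained \eqref{eq:red} in dimensions $d\ge3$ \cite{BLL2}. The planar case is due to Huang and Ma \cite{HM}. For H\"older defects in $L^M$, $1<M<2$, they prove a whole-space estimate, construct correctors, and obtain \eqref{eq:red} with the defects of $m$ and $A$ in $L^{M^*}$, $M^*=2M/(2-M)$. They also observe that for $M=2$ the skew potential can be unbounded. Thus at the critical exponent and beyond it, integrability alone does not decide whether the reduction holds.

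We show what does decide it. Let $P=x+\chi$ be the periodic harmonic coordinates and $\bar a$ the homogenized matrix. If $a^\e,b^\e\in L^2$, form the effective drift and its Hodge decomposition,
\begin{equation}\label{eq:eff}
 \bb_\alpha=m^\per\bigl(b^\e\cdot\nabla P_\alpha-a^\e:D^2P_\alpha\bigr),
 \qquad \bb=\bar a\nabla\phi+\np\beta .
\end{equation}
We prove that $m=m^\per e^{-\phi+o(1)}$ at infinity, even when $\phi$ is unbounded. The reduction holds with defects in $L^p$, $2<p<\infty$, if and only if $\phi,\beta\in L^p$ up to constants. Bounded and decaying reductions are characterized by $\phi$ and one further potential. For more slowly decaying defects the same statements hold once $P$ is replaced by an approximately harmonic map, which we call a gauge. Existence of a gauge is necessary for an $L^p$ reduction, so this characterizes all operators that have one. As an application we treat modulated defects of size $|x|^{-\delta}$ for every $\delta>0$.

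The first ingredient is an inequality for the equation
\begin{equation}\label{eq:FP}
 \dv(S^T\nabla v+vF)=0\quad\text{in }\R^2,\qquad F\in L^2,
\end{equation}
with a merely measurable elliptic matrix $S$. If $F=S^T\nabla\phi$, the Gibbs density $e^{-\phi}$ solves \eqref{eq:FP}. We show that an additional solenoidal part of $F$, however large, changes the solution only by a bounded factor. To see why, let $\zeta$ be the stream function of the flux. Then $(\zeta,v)$ is a finite-energy map into the hyperbolic half-plane, and $\log v+\phi$ solves an elliptic equation whose right side is the hyperbolic Jacobian of this map. We estimate it by the level-set proof of Wente's inequality \cite{Wente} due to Bethuel--Ghidaglia \cite{BG} and Topping \cite{Topping}; see also \cite{CL}.

The second ingredient is algebraic. A gauge converts the first-order system for $(m,B)$, up to a drift in $L^2$, into one scalar divergence-form equation. This is a variant of the classical fact that the derivatives of a solution of a planar non-divergence equation satisfy divergence-form equations \cite[Chs.~12--13]{GT}.

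The closest result on \eqref{eq:FP} that we know is due to Le \cite{Le}. He uses Rivi\`ere's decomposition \cite{Riviere} to write $\Delta u+b\cdot\nabla u=0$ as a conservation law when $b\in L^2$ and $\dv b$ is small in the Hardy space, a hypothesis which makes $\phi$ bounded and small. The pair $(v,\zeta)$ is used by Kenig and Wang \cite{KW} for unique continuation. Exponential asymptotics at a single point, under a square-Dini condition, were obtained for double-divergence equations by Maz'ya and McOwen \cite{MM}.

The results are stated in Section~2. Section~3 develops gauges and shows that the Liouville theorem and whole-space estimate of \cite{HM} hold whenever a gauge exists. Section~4 treats the invariant density. Section~5 proves the criteria and gives the examples showing that they are sharp.

\section{Assumptions and main results}

Function spaces are over $\R^2$ unless a domain is indicated, and repeated indices are summed. We put
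\[
 (\dv Q)_j=\partial_iQ_{ij},\qquad
 R=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
 \np\psi=(-\partial_2\psi,\partial_1\psi)=R^T\nabla\psi=\dv(\psi R).
\]
The rows of $D\Phi$ are the gradients $\nabla\Phi_\alpha$. We write $\dot H^1=\{u\in H^1_\loc:\nabla u\in L^2\}$, $L^{2,s}$ for the Lorentz spaces, and $C_0$ for the continuous functions vanishing at infinity. A function is \emph{uniformly H\"older} if it is bounded and has a finite global H\"older seminorm of some exponent. A uniformly continuous function in $L^s$, $s<\infty$, belongs to $C_0$. A measurable matrix field $S$, not necessarily symmetric, is \emph{elliptic} if $\xi\cdot S\xi\ge\lambda|\xi|^2$ and $|S\xi|\le\Lambda|\xi|$ for some $0<\lambda\le\Lambda$.

Throughout,
\[
 2<p<\infty,\qquad \frac1q=\frac12+\frac1p .
\]
Thus $L^p\cdot L^2\subset L^q$, and $\nabla u\in L^q$ implies $u\in L^p+\R$.

\begin{assumption}[Standing hypotheses]\label{ass}
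The coefficients $a^\per,b^\per$ are $\Z^2$-periodic and of class $C^{0,\tau}$, $0<\tau<1$. The matrices $a^\per$ and $a$ are symmetric and elliptic. The periodic invariant density, normalized by $\avg{m^\per}=1$, satisfies $\avg{m^\per b^\per}=0$. The defect $a^\e$ is uniformly H\"older and belongs to $L^p$, and $b^\e\in L^\infty$.
\end{assumption}

No decay or continuity of $b^\e$ is assumed. The hypothesis on $a^\e$ is forced by the conclusion of \cite{HM} with $M^*=p$, because $a=(A+A^T)/(2m)$.

We use the following periodic facts from \cite[Lemmas~2.2, 3.1 and~3.2]{HM}; the positivity of the Jacobian rests on the work of Alessandrini and Nesi \cite{AN1,AN2}. The density $m^\per$ is positive and H\"older continuous. There is a periodic H\"older function $\psi^\per$ such that
\[
 A^\per=m^\per a^\per-\psi^\per R\quad\text{satisfies}\quad \dv A^\per=-m^\per b^\per .
\]
There is a map $P=x+\chi$, with $\chi$ periodic and $D^2\chi$ H\"older continuous, such that
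\[
 L^\per P_\alpha=0,\qquad \dv(A^\per\nabla P_\alpha)=0,\qquad \min\det DP>0 .
\]
Set $\bar a=\avg{m^\per DP\,a^\per DP^T}$. Then
$\avg{A^\per DP^T}=\avg{DP\,A^\per DP^T}=\bar a-\avg{\psi^\per\det DP}R$.
We fix the additive constant in $\psi^\per$ so that the last term vanishes. There are then periodic $C^1$ functions $\kappa_\alpha$ with
\begin{equation}\label{eq:flux}
 A^\per\nabla P_\alpha=\bar ae_\alpha+\np\kappa_\alpha .
\end{equation}

\begin{definition}[Reductions]
An \emph{invariant density} is a positive continuous function $m$ such that $\int mL\varphi=0$ for all $\varphi\in C_c^\infty$. A \emph{reduction} is a pair $(m,\psi)$, with $m$ an invariant density and $\psi\in L^2_\loc$, such that $A=ma-\psi R$ satisfies $\dv A=-mb$. This is equivalent to \eqref{eq:red} with $B=\psi R$. The reduction is
\begin{itemize}[nosep]
\item \emph{bounded} if $m$, $1/m$ and $\psi$ are bounded;
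\item \emph{decaying} if $m-m^\per$ and $\psi-\psi^\per$ belong to $C_0$;
\item an \emph{$L^p$ reduction} if $m-m^\per$ and $\psi-\psi^\per$ are uniformly H\"older and belong to $L^p$.
\end{itemize}
\end{definition}

Each of these properties implies the preceding one. For an $L^p$ reduction, $A$ is elliptic and $A-A^\per$ is uniformly H\"older and in $L^p$. This is the conclusion of \cite[Theorems~2.10 and~2.11]{HM}, where $p=M^*$. Requiring $m$ to be positive and continuous is no restriction: every nonzero nonnegative distributional solution has such a representative \cite{BS,BRS}.

\begin{definition}[Potentials]
Let $S$ be elliptic and $F\in L^2$ a vector field. The \emph{$S$-potentials} of $F$ are the functions $(\phi,\beta)\in\dot H^1\times\dot H^1$ such that $F=S^T\nabla\phi+\np\beta$.
\end{definition}

They exist and are unique up to constants by the Lax--Milgram theorem. Our first result uses neither periodicity nor regularity.

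\begin{theorem}[Comparison with the Gibbs density]\label{thm:gibbs}
Let $S$ be elliptic, let $F\in L^2\cap L^\infty_\loc$, and let $(\phi,\beta)$ be the $S$-potentials of $F$. Equation \eqref{eq:FP} has a positive solution $v\in H^1_\loc$, unique up to a constant factor. The function $\log v+\phi$ is continuous, belongs to $\dot H^1$, has a finite limit at infinity, and satisfies
\begin{equation}\label{eq:gibbs}
 \osc_{\R^2}\,(\log v+\phi)\le\frac{\lambda+\Lambda}{2\pi\lambda^3}\,\|F\|_{L^2}^2 .
\end{equation}
If $S=I$, the inequality holds with the constant $1/(4\pi)$, and this constant is optimal.
\end{theorem}

\begin{definition}[Gauges]\label{def:gauge}
A \emph{gauge} is a map $\Phi\in H^2_\loc(\R^2;\R^2)$ such that
\[
 D\Phi-DP\in L^p,\qquad L\Phi\in L^2\cap L^\infty .
\]
Its \emph{effective drift} is $\bb=m^\per L\Phi$. We denote by $(\phi,\beta)$ the $\bar a$-potentials of $\bb$. When $\phi$ is bounded, $\omega\in\dot H^1$ denotes the solution of $\Delta\omega=\dv(e^{-\phi}\nabla\beta)$.
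\end{definition}

If $a^\e,b^\e\in L^2$, then $\Phi=P$ is a gauge for every $p>2$, and $\bb$ is given by \eqref{eq:eff}. In that case $\phi,\beta,\omega$ are obtained from the data by solving constant-coefficient Poisson equations.

\begin{theorem}[Invariant measure]\label{thm:inv}
Let $\Phi$ be a gauge. Then $L$ has exactly one invariant density up to a constant factor. Suitably normalized, it is part of a reduction such that, uniformly as $|x|\to\infty$,
\[
 m=m^\per e^{-\phi+o(1)},\qquad A=e^{-\phi}\bigl(A^\per+o(1)\bigr)-\zeta R,
 \qquad\text{where } e^{\phi}\nabla\zeta\in L^2 .
\]
\end{theorem}

\begin{theorem}[Divergence-form reduction]\label{thm:red}
Let $\Phi$ be a gauge. Then $L$ has
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item a bounded reduction if and only if $\phi$ and $\omega$ are bounded;
\item a decaying reduction if and only if $\phi$ and $\omega$ have finite limits at infinity;
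\item an $L^p$ reduction if and only if $\phi,\beta\in L^p+\R$, or equivalently $\bb=\dv Q$ for some $Q\in L^p$.
\end{enumerate}
\end{theorem}

\begin{theorem}[The whole range of exponents]\label{thm:whole}
Under Assumption~\ref{ass} alone, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $L$ has an $L^p$ reduction.
\item For each $\xi\in\R^2$ there is a corrector $w_\xi\in H^2_\loc$ with $Lw_\xi=-b\cdot\xi$ and $\nabla(w_\xi-\xi\cdot\chi)\in L^p$.
\item There is a gauge whose effective drift is the divergence of a field in $L^p$.
\end{enumerate}
\end{theorem}

The remaining conclusions of \cite{HM} also hold in this generality.

\begin{proposition}[Liouville theorem and central estimate]\label{prop:central}
Suppose that $L$ has a gauge. Let $1<s<2$ and $1/s^*=1/s-1/2$. Every strong solution of $Lu=0$ with $\nabla u\in L^{s^*}$ is constant. For each $f\in L^s\cap L^{s^*}$, the equation $Lu=f$ has a solution with
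\[
 \|\nabla u\|_{L^{s^*}}+\|D^2u\|_{L^{s^*}}\le C\bigl(\|f\|_{L^s}+\|f\|_{L^{s^*}}\bigr).
\]
\end{proposition}

\begin{corollary}[Sufficient conditions]\label{cor:suff}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $LP\in L^q$, then $L$ has an $L^p$ reduction.
\item If $LP\in L^{2,1}$, in particular if $a^\e,b^\e\in L^{2,1}$, then $L$ has a decaying reduction.
\item Let $2<r<4$. Suppose that $a^\e,b^\e\in L^r$ are uniformly H\"older and that $m^\per LP=\dv Q$ with $Q\in L^r$. Then $L$ has an $L^p$ reduction for $p=2r/(4-r)$.
\end{enumerate}
\end{corollary}

Part (i) with $q=M$ contains the reduction theorem of \cite{HM}.

For the last application, let $a_1=a_1^T$ and $b_1$ be periodic and of class $C^{0,\tau}$. For small $t$, let $m^t$ be the normalized periodic invariant density for the coefficients $(a^\per+ta_1,b^\per+tb_1)$. The function $V(t)=\avg{m^t(b^\per+tb_1)}$ is analytic, as shown in Section~5. Let $k\in\{1,2,\dots,\infty\}$ be its order of vanishing at $0$. For example, $k=\infty$ if $a^\per,a_1$ are even and $b^\per,b_1$ are odd.

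\begin{corollary}[Modulated defects]\label{cor:mod}
Let $\delta>0$, $\vartheta=(1+|x|^2)^{-\delta/2}$, $a^\e=\vartheta a_1$ and $b^\e=\vartheta b_1$, with $a$ elliptic. If $k\delta>1$, then $L$ has an $L^p$ reduction for every $p>2$ with $p\min\{\delta,k\delta-1\}>2$. If $k\delta\le1$, then $L$ has no decaying reduction.
\end{corollary}

\begin{remark}[Scope]
For defects outside $L^2$, our criterion involves finding a gauge, which is a nonlinear problem in the defects. Section~\ref{sec:sharp} shows that some nonlinearity is unavoidable. We do not characterize bounded or decaying reductions of operators that have no gauge.
\end{remark}

\section{Gauges, Liouville theorem and central estimate}

\subsection{Estimates for potentials}

We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item For elliptic $S$, the map $F\mapsto(\nabla\phi,\nabla\beta)$ is bounded on $L^\gamma$ for $\gamma$ near $2$ \cite{Meyers}, hence on $L^{2,1}$ by interpolation. In particular, the potentials of a field in $L^2\cap L^\infty$ have gradients in $L^\gamma$ for some $\gamma>2$, and so have finite H\"older seminorms.
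\item If $f\in\dot H^1\cap L^\infty$ and $\beta,\omega\in\dot H^1$ satisfy $\Delta\omega=\dv(f\nabla\beta)$, then $f\nabla\beta-\nabla\omega\in L^{2,1}$. Indeed, this field is solenoidal and its curl is the Jacobian $\np f\cdot\nabla\beta$, which lies in the Hardy space. Moreover, $\nabla u\in L^{2,1}$ implies $u\in C_0+\R$. See \cite{CLMS} and \cite[Ch.~3]{Helein}.
\item Let $1<s,\gamma<\infty$. If $u\in W^{2,s}_\loc$ and $Lu\in L^\gamma_\loc$, then $u\in W^{2,\gamma}_\loc$ and, uniformly in $x$,
\[
 \|D^2u\|_{L^\gamma(B_1(x))}\le C\bigl(\|Lu\|_{L^\gamma(B_2(x))}+\|\nabla u\|_{L^\gamma(B_2(x))}\bigr);
\]
see \cite[Theorem~9.11 and Lemma~9.16]{GT}.
\end{enumerate}

The next lemma is a variant of \cite[Proposition~2.1]{BLL1}.

\begin{lemma}\label{lem:Ls}
Let $S$ and $S^\per$ be elliptic, with $S^\per$ periodic and H\"older continuous and $S-S^\per\in C_0$. Then the map $F\mapsto(\nabla\phi,\nabla\beta)$ given by the $S$-potentials extends from $L^2\cap L^s$ to a bounded operator on $L^s$, for every $1<s<\infty$.
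\end{lemma}

\begin{proof}
It suffices to estimate $\nabla\phi$. For $S=S^\per$ this is \cite[Theorem~A]{AL}. Let $s>2$. Choose $S_1$ equal to $S$ outside a compact set, with $\|S_1-S^\per\|_{L^\infty}$ small. A Neumann series, convergent in both $L^2$ and $L^s$, proves the assertion for $S_1$.

Let $\phi_1$ be the first $S_1$-potential of $F\in L^2\cap L^s$. Then $\phi_2=\phi-\phi_1$ is the first $S$-potential of $G=(S_1-S)^T\nabla\phi_1$. Since $G$ is supported in a fixed compact set, $\|G\|_{L^2}+\|G\|_{L^s}\le C\|F\|_{L^s}$. As $S$ is uniformly continuous, the interior estimate
\[
 \|\nabla\phi_2\|_{L^s(B_1(x))}\le C\bigl(\|\nabla\phi_2\|_{L^2(B_2(x))}+\|G\|_{L^s(B_2(x))}\bigr)
\]
holds uniformly in $x$. Take $\ell^s$ norms over $x\in\Z^2$, and use $\ell^2\subset\ell^s$ and $\|\nabla\phi_2\|_{L^2}\le C\|G\|_{L^2}$. This proves the case $s>2$. The case $s<2$ follows by duality from the result for $S^T$.
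\end{proof}

Let $\Np$ be the space of vector fields $G\in L^2$ of the form $G=\dv Q$ with $Q\in L^p$.

\begin{lemma}\label{lem:Np}
A field $G\in L^2$ belongs to $\Np$ if and only if its $\bar a$-potentials belong to $L^p+\R$. The space $\Np$ contains $L^2\cap L^q$ and $L^2\cap\dv(L^2)$.
\end{lemma}

\begin{proof}
If $(\phi,\beta)$ are the potentials, then $G=\dv(\phi\bar a+\beta R)$, which gives one implication. Conversely, let $G=\dv Q$ with $Q\in L^s$, $s\in\{2,p\}$. The constant-coefficient system $(\phi,\beta)\mapsto\bar a\nabla\phi+\np\beta$ is elliptic. Zero-order Fourier multipliers applied to $Q$ therefore give a solution in $L^s$ with right side $G$. It differs from $(\phi,\beta)$ by a polynomial whose gradient lies in $L^2+W^{-1,s}$, hence by a constant.

For $s=p$ this is the other implication. For $s=2$ it puts the potentials in $H^1+\R\subset L^p+\R$. Finally, if $G\in L^2\cap L^q$, the potentials have gradients in $L^q$.
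\end{proof}

\subsection{The divergence-form equation attached to a gauge}\label{sec:N}

Let $a$ be a positive symmetric matrix, and let $X$ be a matrix with rows $X_1,X_2$ and $\det X>0$. Define linear maps of $\R^2$ by
\[
 T_\alpha(\mu,\sigma)=(\mu a-\sigma R)X_\alpha,\qquad \alpha=1,2 .
\]
For $U=(\mu,\sigma)$ we have
\[
 T_1U\cdot RT_2U=\det(T_1U,T_2U)=(\mu^2\det a+\sigma^2)\det X .
\]
Hence $T_1$ is invertible, and we may set $N(a,X)=T_2T_1^{-1}R$. If $R\xi=T_1U$, then $\xi\cdot N(a,X)\xi=T_1U\cdot RT_2U$. Thus $N(a,X)$ is coercive, and it depends smoothly on $(a,X)$. For any function $z$,
\begin{equation}\label{eq:alg}
 (\mu,\sigma)=T_1^{-1}R\nabla z\quad\Longrightarrow\quad
 (\mu a-\sigma R)X_1=R\nabla z,\quad (\mu a-\sigma R)X_2=N(a,X)\nabla z .
\end{equation}
Both fields on the right are solenoidal as soon as $\dv(N(a,X)\nabla z)=0$.

Now let $\Phi$ be a gauge and $w=\Phi-P$. By (F3) with $\gamma=p$, the field $Dw$ is uniformly H\"older, so $Dw\in C_0$. Let $\eta$ be smooth, equal to $0$ on $B_1$ and to $1$ outside $B_2$, and put
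\[
 \Psi=P+\eta(\cdot/\rho)\bigl(w-w(\rho e_1)\bigr).
\]
Then $\Psi$ is a gauge, $\Psi-\Phi$ is constant near infinity, and $\|D\Psi-DP\|_{L^\infty}\le C\sup_{|x|\ge\rho}|Dw|$. We fix $\rho$ so large that $\inf\det D\Psi>0$.

From now on $T_\alpha$ and $N$ are evaluated at $(a,D\Psi)$ unless stated otherwise, and $N^\per=N(a^\per,DP)$. Both $N$ and $N^\per$ are elliptic and uniformly H\"older, and $N-N^\per\in L^p\cap C_0$.

\subsection{The Liouville theorem and the central estimate}

\begin{proof}[Proof of Proposition~\ref{prop:central}]
Let $E=(E_1,E_2)\in W^{1,s}_\loc$. Then
\[
 T_\alpha^T\nabla E_\alpha=\bigl(a\nabla\Psi_\alpha\cdot\nabla E_\alpha,\ \np\Psi_\alpha\cdot\nabla E_\alpha\bigr).
\]
The second component vanishes exactly when $E_\alpha\nabla\Psi_\alpha$ is a gradient $\nabla u$. In that case the first component equals $E\cdot L\Psi-Lu$. Multiply by $R^TT_1^{-T}$ and put $c=-R^TT_1^{-T}e_1\in L^\infty$. We obtain
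\begin{equation}\label{eq:system}
 N^T\nabla E_2+\np E_1=fc
 \quad\Longleftrightarrow\quad
 E_\alpha\nabla\Psi_\alpha=\nabla u\ \text{ for some $u$ with }\ Lu=f+E\cdot L\Psi .
\end{equation}

\emph{Step 1: the Liouville theorem.} We use the similarity principle; compare \cite[Section~8.5]{AIM}. Let $Lu=0$ and $\nabla u=E_\alpha\nabla\Psi_\alpha\in L^{s^*}$. By (F3), $E$ is continuous and in $H^1_\loc$. The left equation in \eqref{eq:system} holds with $f=-E\cdot L\Psi$. Taking its scalar product with $\nabla E_2$, and using it again to bound $\nabla E_1$, gives
\[
 |DE|^2\le -C\det DE+C|L\Psi|^2|E|^2 .
\]
Hence $W=E_2+iE_1$ satisfies $\bar\partial W=\nu_1\partial W+\nu_2W$ with $\|\nu_1\|_{L^\infty}<1$ and $\nu_2\in L^2\cap L^\infty$.

A Neumann series for the Beurling transform gives $\Theta$ with $\bar\partial\Theta-\nu_1\partial\Theta=\nu_2$ and $\nabla\Theta\in L^2\cap L^\gamma$ for some $\gamma>2$. These bounds imply $|\Theta(x)|\le C\sqrt{\log(2+|x|)}$. Since $W\in L^{s^*}$, the mean of $|e^{-\Theta}W|^{s^*}$ over $B_\rho$ tends to zero as $\rho\to\infty$. The map $e^{-\Theta}W$ is quasiregular, so its components solve an elliptic divergence-form equation. Local boundedness \cite[Theorem~8.17]{GT} now gives $W=0$.

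\emph{Step 2: solvability.} Given $f\in L^s$, Lemma~\ref{lem:Ls} and Sobolev's inequality provide a solution of the left equation in \eqref{eq:system}, linear in $f$, with $\|E\|_{L^{s^*}}+\|DE\|_{L^s}\le C\|f\|_{L^s}$. Set $Kf=E\cdot L\Psi$. Approximating $L\Psi$ in $L^2$ by bounded compactly supported fields and using Rellich's theorem, we see that $K$ is compact on $L^s$. If $f+Kf=0$, then $E=0$ by Step~1, and so $f=0$.

Thus $I+K$ is invertible. By \eqref{eq:system}, the equation $Lu=f$ has a solution with $\|\nabla u\|_{L^{s^*}}\le C\|f\|_{L^s}$. Summing (F3) with $\gamma=s^*$ over $x\in\Z^2$ bounds $D^2u$.
\end{proof}

\section{The invariant measure}

\subsection{A hyperbolic Wente inequality}

Every smooth closed curve $y=(y_1,y_2)$ in the half-plane $\{y_2>0\}$ satisfies
\begin{equation}\label{eq:iso}
 4\pi\Bigl|\oint\frac{dy_1}{y_2}\Bigr|\le\Bigl(\oint\frac{|dy|}{y_2}\Bigr)^2 .
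\end{equation}
Indeed, $d(dy_1/y_2)$ is the hyperbolic area form. For simple curves, \eqref{eq:iso} therefore follows from the hyperbolic isoperimetric inequality $\text{length}^2\ge4\pi\,\text{area}+\text{area}^2$ \cite{Osserman}. A closed polygon in general position splits into simple loops, and the general case follows by approximation.

\begin{lemma}\label{lem:wente}
Let $\Omega$ be a smooth bounded domain, $S$ elliptic, $h\in H^1(\Omega)\cap C(\overline\Omega)$, $\zeta\in H^1(\Omega)$ and $j=e^{-h}\np\zeta$. If $u\in H^1_0(\Omega)$ solves $\dv(S^T\nabla u)=\dv j$, then
\[
 \|u^+\|_{L^\infty(\Omega)}+\|u^-\|_{L^\infty(\Omega)}\le\frac1{2\pi\lambda}\|j\|_{L^2(\Omega)}\|\nabla h\|_{L^2(\Omega)} .
\]
\end{lemma}

\begin{proof}
Approximate $S$ almost everywhere by smooth matrices with the same constants, $\zeta$ in $H^1$, and $h$ in $H^1$ and uniformly. The corresponding solutions converge in $H^1_0$, so we may assume that all data are smooth on $\overline\Omega$.

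Let $t\ne0$ be a regular value in the range of $u$. The set $\Gamma=\{u=t\}$ is a finite union of closed curves. It bounds the set $\{u>t\}\Subset\Omega$ if $t>0$, and the set $\{u<t\}\Subset\Omega$ if $t<0$. The divergence theorem gives
\[
 \lambda\int_\Gamma|\nabla u|\le\Bigl|\int_\Gamma j\cdot n\Bigr|=\Bigl|\int_\Gamma e^{-h}\,d\zeta\Bigr| .
\]
Let $c>0$ and $f=c^2|j|^2+|\nabla h|^2$. Apply \eqref{eq:iso} to the image of each component of $\Gamma$ under $(c\zeta,e^h)$, and add. This yields
\[
 4\pi\lambda c\int_\Gamma|\nabla u|\le\Bigl(\int_\Gamma\sqrt f\Bigr)^2\le\int_\Gamma|\nabla u|\int_\Gamma\frac f{|\nabla u|} .
\]
Cancel the common factor and integrate in $t$. By Sard's theorem and the coarea formula,
\[
 4\pi\lambda c\,\osc_\Omega u\le c^2\|j\|^2_{L^2(\Omega)}+\|\nabla h\|^2_{L^2(\Omega)} .
\]
Optimizing in $c$ proves the lemma.
\end{proof}

\subsection{Comparison with the Gibbs density}

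We recall a comparison principle, with the truncation proof of \cite{Boccardo}. Let $F$ be bounded on a disc $\Omega$, and let $z\in H^1(\Omega)$ solve $\dv(S^T\nabla z+zF)=0$. Then
\begin{equation}\label{eq:comp}
 z^+\in H_0^1(\Omega)\quad\Longrightarrow\quad z\le0 .
\end{equation}
Indeed, testing with $z_\eps=\min\{z^+/\eps,1\}$ gives $\lambda\|\nabla z_\eps\|_{L^2}\le\|F\|_{L^2(\{0<z<\eps\})}$. The right side tends to $0$ with $\eps$, so $|\{z>0\}|=0$ by Poincar\'e's inequality.

We also use that a continuous $u\in\dot H^1$ satisfies $\int_0^\infty(\osc_{\partial B_\rho}u)^2\,d\rho/\rho\le2\pi\|\nabla u\|_{L^2}^2$. Consequently
\begin{equation}\label{eq:circles}
 \osc_{\partial B_{\rho_n}}u\to0\quad\text{along some sequence }\rho_n\uparrow\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
\emph{Step 1: existence.} By \eqref{eq:comp} and the Fredholm alternative, there is a solution $v_n\ge0$ in $B_n$ with boundary value $1$. Harnack's inequality and the interior H\"older estimate \cite[Theorems~8.20 and~8.24]{GT}, together with Caccioppoli's inequality, show that a subsequence of $v_n/v_n(0)$ converges to a positive solution in $\R^2$. The same interior estimate shows that every solution is continuous, and that $\phi$ is continuous.

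\emph{Step 2: energy.} Let $v$ be any positive solution. Put $h=\log v$ and $j=S^T\nabla h+F$, so that $\dv(vj)=0$. Testing with $\eta^2/v$, where $0\le\eta\le1$ is Lipschitz with compact support, gives
\begin{equation}\label{eq:test}
 \int\eta^2j\cdot\nabla h=2\int\eta\,j\cdot\nabla\eta .
\end{equation}
Hence $Y=\|\eta\nabla h\|_{L^2}$ satisfies
\[
 \lambda Y^2\le\|F\|_{L^2}Y+2\bigl(\Lambda Y+\|F\|_{L^2}\bigr)\|\nabla\eta\|_{L^2}.
\]
Logarithmic cutoffs allow us to let $\eta\uparrow1$ with $\|\nabla\eta\|_{L^2}\to0$. We find first that $\nabla h\in L^2$, and then, from \eqref{eq:test}, that
\begin{equation}\label{eq:energy}
 \int j\cdot\nabla h=0,\qquad \|\nabla h\|_{L^2}\le\frac1\lambda\|F\|_{L^2},\qquad
 \|j\|_{L^2}\le\frac{\lambda+\Lambda}\lambda\|F\|_{L^2}.
\end{equation}

\emph{Step 3: uniqueness.} If $v_1,v_2$ are positive solutions, then $u=\log(v_1/v_2)\in\dot H^1$ by Step~2. Applying \eqref{eq:comp} to $\pm(v_1-cv_2)$ with suitable constants $c$ gives $\osc_{B_\rho}u\le\osc_{\partial B_\rho}u$. By \eqref{eq:circles}, $u$ is constant.

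\emph{Step 4: the oscillation bound.} Write $vj=\np\zeta$ with $\zeta\in H^1_\loc$, and put $g=h+\phi\in\dot H^1$. Then
\begin{equation}\label{eq:g}
 S^T\nabla g+\np\beta=j=e^{-h}\np\zeta .
\end{equation}
For a smooth bounded domain $\Omega$, let $u_\Omega$ be the function in Lemma~\ref{lem:wente}. By \eqref{eq:g}, $\dv(S^T\nabla(g-u_\Omega))=0$ in $\Omega$. Therefore
\begin{equation}\label{eq:max}
 \min_{\partial\Omega}g\le g-u_\Omega\le\max_{\partial\Omega}g .
\end{equation}
Take $\Omega=B_{\rho_n}$, with $\rho_n$ given by \eqref{eq:circles} for $g$. Letting $n\to\infty$ gives
\[
 \osc_{\R^2}g\le\frac1{2\pi\lambda}\|j\|_{L^2}\|\nabla h\|_{L^2},
\]
and \eqref{eq:gibbs} follows from \eqref{eq:energy}. If $S=I$, the orthogonality in \eqref{eq:energy} gives
\[
 \|F\|_{L^2}^2=\|j\|_{L^2}^2+\|\nabla h\|_{L^2}^2\ge2\|j\|_{L^2}\|\nabla h\|_{L^2},
\]
whence the constant $1/(4\pi)$. Its optimality is proved in Section~\ref{sec:sharp}.

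\emph{Step 5: the limit.} Since $g$ is bounded, we may pass to a subsequence along which $\max_{\partial B_{\rho_n}}|g-g_\infty|\to0$ for some $g_\infty\in\R$. Apply \eqref{eq:max} on the annuli $\Omega_n=\{\rho_n<|x|<\rho_{n+1}\}$. Since $j,\nabla h\in L^2$, Lemma~\ref{lem:wente} gives $\|u_{\Omega_n}\|_{L^\infty}\to0$. Hence $g\to g_\infty$ at infinity.
\end{proof}

\subsection{Application to local defects}

Fix a gauge $\Phi$, with the notation of Definition~\ref{def:gauge} and Section~\ref{sec:N}.

\begin{lemma}[Reduction up to a square-integrable drift]\label{lem:pre}
There are uniformly H\"older functions $\mu,\sigma$, with $\inf\mu>0$ and $\mu-m^\per,\sigma-\psi^\per\in L^p$, such that $S=\mu a-\sigma R$ and $F=\dv S+\mu b$ satisfy
\[
 F\in L^2\cap L^\infty,\qquad DP\,F-\bb\in L^2\cap L^q .
\]
In particular $S$ is elliptic, $S-A^\per\in L^p\cap C_0$, and
\begin{equation}\label{eq:pre}
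 \mu Lu=-\dv(S\nabla u)+F\cdot\nabla u\qquad\text{for }u\in H^2_\loc .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: near infinity.} Write $A^\per\nabla P_1=R\nabla z^\per$. By \eqref{eq:alg}, $N^\per\nabla z^\per=A^\per\nabla P_2$, which is solenoidal. Lemma~\ref{lem:Ls} gives $z^\e$ with $\nabla z^\e\in L^p$ and
\[
 \dv(N\nabla z^\e)=-\dv\bigl((N-N^\per)\nabla z^\per\bigr).
\]
Then $z=z^\per+z^\e$ solves $\dv(N\nabla z)=0$. By Schauder estimates on unit discs, $\nabla z$ is uniformly H\"older. The pair $(\mu_0,\sigma_0)=T_1^{-1}R\nabla z$ is therefore uniformly H\"older and differs from $(m^\per,\psi^\per)$ by an element of $L^p$. In particular $\mu_0\ge\frac12\min m^\per$ outside some closed disc $\mathcal K$.

Put $S_0=\mu_0a-\sigma_0R$. By \eqref{eq:alg}, $\dv(S_0\nabla\Psi_\alpha)=0$. Write $e_i=c_{i\alpha}\nabla\Psi_\alpha$ with $c_{i\alpha}\in H^1_\loc$. Then $\dv(S_0e_i)=\nabla c_{i\alpha}\cdot S_0\nabla\Psi_\alpha\in L^2_\loc$. We may thus apply the product rule, and with $F_0=\dv S_0+\mu_0b$ we get
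\[
 0=\dv(S_0\nabla\Psi_\alpha)=F_0\cdot\nabla\Psi_\alpha-\mu_0L\Psi_\alpha .
\]
Hence $F_0=\mu_0(D\Psi)^{-1}L\Psi\in L^2\cap L^\infty$.

\emph{Step 2: near a point $x_0\in\mathcal K$.} Use \eqref{eq:alg} with $X=I$. Let $\xi=R^Ta(x_0)e_1$, and solve $\dv(N(a,I)\nabla z)=0$ in $B_\eps(x_0)$ with boundary value $\xi\cdot x$. By scaling and Schauder estimates, $\nabla z$ is H\"older continuous and $\sup|\nabla z-\xi|\to0$ as $\eps\to0$. For small $\eps$ we obtain a H\"older pair $(\mu',\sigma')$ close to $(1,0)$, with $\dv(\mu'a-\sigma'R)=0$ in $B_\eps(x_0)$.

\emph{Step 3: gluing.} Cover $\mathcal K$ by finitely many such discs, with pairs $(\mu_l,\sigma_l)$, matrices $S_l$ and drifts $F_l=\mu_lb$, $1\le l\le n$. Take a subordinate smooth partition of unity $\eta_0,\dots,\eta_n$, with $\eta_0$ supported outside $\mathcal K$. Set $(\mu,\sigma)=\sum_l\eta_l(\mu_l,\sigma_l)$. Then $F=\sum_l(\eta_lF_l+S_l^T\nabla\eta_l)$ is bounded and equals $F_0$ near infinity. There,
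\[
 DP\,F-\bb=(DP-D\Phi)F_0+(\mu_0-m^\per)L\Phi .
\]
Each term is a product of functions in $L^p\cap L^\infty$ and $L^2$, and so lies in $L^2\cap L^q$.
\end{proof}

\begin{lemma}[Homogenized potentials]\label{lem:hom}
The $S$-potentials $(\phi_S,\beta_S)$ of $F$ can be normalized so that $\phi_S-\phi$ and $\beta_S-\beta$ belong to $L^p\cap C_0$.
\end{lemma}

\begin{proof}
Take the scalar product of $F=S^T\nabla\phi_S+\np\beta_S$ with $\nabla P_\alpha$ and use \eqref{eq:flux}:
\[
 F\cdot\nabla P_\alpha=(\bar a\nabla\phi_S+\np\beta_S)_\alpha
 +\dv\bigl(\chi_\alpha\np\beta_S-\kappa_\alpha\np\phi_S\bigr)
 +\nabla\phi_S\cdot(S-A^\per)\nabla P_\alpha .
\]
The second term on the right lies in $L^2\cap\dv(L^2)$, and the third in $L^2\cap L^q$. By Lemmas~\ref{lem:Np} and~\ref{lem:pre}, $\bar a\nabla\phi_S+\np\beta_S-\bb\in\Np$. The $\bar a$-potentials of this field are $\phi_S-\phi$ and $\beta_S-\beta$, so they lie in $L^p+\R$. They are uniformly continuous by (F1).
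\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
By \eqref{eq:pre}, for $v\in H^1_\loc$ and $\varphi\in C_c^\infty$,
\[
 \int\mu v\,L\varphi=\int(S^T\nabla v+vF)\cdot\nabla\varphi .
\]
Thus each positive solution $v$ of \eqref{eq:FP} gives an invariant density $m=\mu v$.

Conversely, let $m$ be an invariant density. We show that $v=m/\mu$ is in $H^1_\loc$. Let $\Omega$ be a disc and $G\in C_c^\infty(\Omega;\R^2)$. Solve $Lu=\mu^{-1}\dv G$ in $H^2(\Omega)\cap H_0^1(\Omega)$ \cite[Theorem~9.15]{GT}. If $\Omega$ is small, testing \eqref{eq:pre} with $u$ gives $\|u\|_{H^1(\Omega)}\le C\|G\|_{L^2}$. For $\eta\in C_c^\infty(\Omega)$ we have $\int mL(\eta u)=0$ by density. Hence
\[
 \Bigl|\int\eta v\,\dv G\Bigr|=\Bigl|\int m\,(uL\eta-2a\nabla\eta\cdot\nabla u)\Bigr|\le C\|G\|_{L^2}.
\]
So $\eta v\in H^1$, and $v$ solves \eqref{eq:FP}. Existence and uniqueness now follow from Theorem~\ref{thm:gibbs}.

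Normalize $v$ so that $g=\log v+\phi_S\in C_0$. As in \eqref{eq:g}, there is $\zeta\in H^1_\loc$ such that
\begin{equation}\label{eq:zeta}
 v=e^{g-\phi_S},\qquad \np\zeta=S^T\nabla v+vF=vS^T\nabla g+v\np\beta_S .
\end{equation}
Set
\begin{equation}\label{eq:mpsi}
 m=\mu v,\qquad \psi=\sigma v+\zeta,\qquad\text{so that}\qquad A=vS-\zeta R .
\end{equation}
Then $\dv A+mb=S^T\nabla v+vF-\np\zeta=0$, so $(m,\psi)$ is a reduction. The stated asymptotics hold because $g$, $\phi_S-\phi$, $\mu-m^\per$ and $S-A^\per$ belong to $C_0$, and $v^{-1}\nabla\zeta\in L^2$.
\end{proof}

\section{Divergence-form reduction}

\subsection{The three criteria}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
We keep the notation \eqref{eq:zeta}--\eqref{eq:mpsi}. By Theorem~\ref{thm:inv}, every reduction has the form $(cm,c\psi+c')$ with $c>0$ and $c'\in\R$. Moreover, $m$ is bounded above and away from zero exactly when $\phi$ is bounded. A multiple of $m$ lies in $m^\per+C_0$ exactly when $\phi$ has a finite limit.

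Since $\phi$ is uniformly continuous, each side of each of (i)--(iii) implies that $\phi$ is bounded. We assume this from now on, so that $vS$ is elliptic and $v,\zeta\in\dot H^1$. When $\phi$ has a limit we normalize it to be $0$, and then $v\to1$ at infinity. By \eqref{eq:zeta}, $(v,-\zeta)$ are the $S$-potentials of $-vF\in L^2\cap L^\infty$. Hence $v$ and $\zeta$ have finite H\"older seminorms.

\emph{Step 1: proof of (i) and (ii).} By \eqref{eq:mpsi}, it suffices to show that $\zeta$ is bounded, or has a finite limit, if and only if $\omega$ has the same property.

By (F2) there is $\omega_1\in\dot H^1$ with $\nabla\omega_1-v\nabla\beta_S\in L^{2,1}$. By \eqref{eq:zeta}, $(g,\omega_1-\zeta)$ are the $vS$-potentials of $\np\omega_1-v\np\beta_S\in L^{2,1}$. Therefore (F1) and \eqref{eq:zeta} give
\begin{equation}\label{eq:L21}
 \nabla g\in L^{2,1},\qquad \nabla\zeta-v\nabla\beta_S\in L^{2,1}.
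\end{equation}
Put $\tilde\omega=\omega+e^{-\phi}(\beta_S-\beta)$, so that $\tilde\omega-\omega\in C_0$. Then
\[
 e^{-\phi_S}\nabla\beta_S-\nabla\tilde\omega
 =(e^{-\phi}\nabla\beta-\nabla\omega)+(e^{-\phi_S}-e^{-\phi})\nabla\beta_S+e^{-\phi}(\beta_S-\beta)\nabla\phi .
\]
The first term lies in $L^{2,1}$ by (F2). By Lemma~\ref{lem:hom} and (F1), the other two lie in $L^q\cap L^\gamma\subset L^{2,1}$ for some $\gamma>2$. With \eqref{eq:L21}, this gives $\nabla\zeta-e^g\nabla\tilde\omega\in L^{2,1}$.

Since $\nabla g\in L^{2,1}$, it follows that
\[
 \tilde\omega\in L^\infty\ \Longrightarrow\ \nabla(\zeta-e^g\tilde\omega)\in L^{2,1},
 \qquad
 \zeta\in L^\infty\ \Longrightarrow\ \nabla(e^{-g}\zeta-\tilde\omega)\in L^{2,1}.
\]
In either case the function in parentheses lies in $C_0+\R$ by (F2). As $g\in C_0$, this proves (i) and (ii).

\emph{Step 2: necessity in (iii).} The two conditions in (iii) are equivalent by Lemma~\ref{lem:Np}. For an $L^p$ reduction,
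\begin{equation}\label{eq:nec}
 mL\Phi_\alpha=-\dv\bigl(A\nabla\Phi_\alpha-A^\per\nabla P_\alpha\bigr),
\end{equation}
and the field in parentheses lies in $L^p$. Thus $mL\Phi\in\Np$. Also $(m-m^\per)L\Phi\in L^2\cap L^q\subset\Np$. Hence $\bb\in\Np$.

\emph{Step 3: sufficiency in (iii).} Let $\phi,\beta\in L^p$. Then $\phi_S,\beta_S\in L^p\cap C_0$ and $vS-A^\per\in C_0$. By \eqref{eq:zeta},
\[
 vS^T\nabla g+\np(v\beta_S-\zeta)=\beta_S\np v\in L^2\cap L^q .
\]
Lemma~\ref{lem:Ls} shows that $g$ and $v\beta_S-\zeta$ have gradients in $L^q$. Since $g\in C_0$, we get $g\in L^p$, and hence $v-1\in L^p$. After subtracting a constant we also have $\zeta\in L^p$. Both $v$ and $\zeta$ are then uniformly H\"older, so \eqref{eq:mpsi} is an $L^p$ reduction.
\end{proof}

\subsection{Correctors and slowly decaying defects}

We first record that weak solutions of the reduced equation are strong solutions. Let $(m,\psi)$ be a bounded reduction, let $f\in L^\infty$, and let $u\in H^1_\loc$ be continuous. Then
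\begin{equation}\label{eq:strong}
 -\dv(A\nabla u)=mf\quad\Longrightarrow\quad u\in H^2_\loc\ \text{ and }\ Lu=f .
\end{equation}
Indeed, on any disc there is a strong solution of $L\tilde u=f$ with the same continuous boundary values as $u$ \cite[Corollary~9.18]{GT}. By \eqref{eq:red} and the weak maximum principle for $\dv(A\nabla\,\cdot)$, we have $\tilde u=u$.

\begin{proof}[Proof of Theorem~\ref{thm:whole}]
Assume (a). Lemma~\ref{lem:Ls} gives $w_\alpha$ with $\nabla w_\alpha\in L^p$ and
\[
 \dv(A\nabla w_\alpha)=-\dv\bigl((A-A^\per)\nabla P_\alpha\bigr).
\]
The function $w_\alpha$ is continuous because $p>2$, so $L(P_\alpha+w_\alpha)=0$ by \eqref{eq:strong}. Thus (b) holds with $w_\xi=\xi\cdot(\chi+w)$. If (b) holds, then $\Phi_\alpha=x_\alpha+w_{e_\alpha}$ defines a gauge with $\bb=0$, which gives (c). Finally, (c) implies (a) by Theorem~\ref{thm:red}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:suff}]
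The field $LP$ is always bounded, so $P$ is a gauge in (i) and (ii). In (i), $\bb\in L^2\cap L^q\subset\Np$. In (ii), (F1) and (F2) show successively that $\nabla\phi,\nabla\beta\in L^{2,1}$, that $\phi\in C_0+\R$, that $\nabla\omega\in L^{2,1}$, and that $\omega\in C_0+\R$. Both assertions follow from Theorem~\ref{thm:red}.

In (iii) we have $p>r$ and $q=r/2$. By Lemma~\ref{lem:Ls}, we can solve $\dv(A^\per\nabla w_\alpha)=\dv(Qe_\alpha)$ with $Dw\in L^r$. By \eqref{eq:strong} for the periodic operator, $L^\per w=-LP$. The right side is uniformly H\"older and in $L^r$. By (F3) for $L^\per$ and Schauder estimates, $Dw,D^2w\in L^r\cap L^\infty$. Hence
\[
 L(P+w)=(L-L^\per)w\in L^{r/2}\cap L^\infty .
\]
So $P+w$ is a gauge whose effective drift lies in $L^2\cap L^q\subset\Np$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mod}]
Let $L^t$ be the periodic operator with coefficients $(a^\per+ta_1,b^\per+tb_1)$. By the Fredholm alternative, $(u,c)\mapsto L^0u-c$ is an isomorphism from $\{u\in C^{2,\tau}_\per:\avg u=0\}\times\R$ onto $C^{0,\tau}_\per$. A Neumann series gives periodic maps $\chi^t$ and constant vectors $c(t)$, analytic in $t$ near $0$, with $L^t(x+\chi^t)=c(t)$. Integration against $m^t$ shows that $c(t)=V(t)$.

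Choose $\Phi\in C^2$ with $\Phi(x)=x+\chi^{\vartheta(x)}(x)$ for large $|x|$. Then
\[
 D\Phi-DP=O(|x|^{-\delta}),\qquad L\Phi=V(\vartheta)+O(|x|^{-1-\delta}).
\]
If $k\delta>1$ and $p\min\{\delta,k\delta-1\}>2$, then $a^\e\in L^p$, $\Phi$ is a gauge and $L\Phi\in L^q$. Theorem~\ref{thm:red}(iii) applies.

Now let $k\delta\le1$, and suppose that a decaying reduction exists. Test \eqref{eq:nec} with $\eta(x/\rho)$, where $\eta\ge0$ is a nonzero smooth function supported in an annulus. The right side is $o(\rho)$. The component of the left side along $V^{(k)}(0)$ is at least $c\rho^{2-k\delta}-C\rho^{1-\delta}$ with $c>0$. This is a contradiction for large $\rho$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

In all the examples $a=S=\bar a=I$, $b^\per=0$ and $b=F$.

\medskip
\noindent\emph{The constant $1/(4\pi)$.}
Write $x=e^t(\cos\theta,\sin\theta)$. Let $F_t,F_\theta$ be $|x|$ times the radial and angular components of $F$, so that $\|F\|_{L^2}^2=\iint(F_t^2+F_\theta^2)\,dt\,d\theta$. Take a smooth function $\eps:\R\to[0,\frac12]$ vanishing for $t\le0$, and set
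\[
 H(t)=-\frac12\int_0^t\eps^2,\qquad v=\frac{e^H}{1+\eps\cos\theta},\qquad
 \zeta=e^H\eps\sin\theta,\qquad F=\frac{\np\zeta-\nabla v}v .
\]
Then $v$ solves \eqref{eq:FP}. Direct computation gives $F=\nabla\log(1+\eps\cos\theta)+G$, where
\begin{equation}\label{eq:G}
 G_t=-\eps\cos\theta-\tfrac12\eps^2\cos2\theta,\qquad
 G_\theta=\bigl(\eps'-\tfrac12\eps^3\bigr)\bigl(\sin\theta+\tfrac12\eps\sin2\theta\bigr).
\end{equation}
Choose $\eps(t)=\delta\eta(\delta t)$, with $\delta$ small and $\eta\in C_c^\infty(0,1)$ nonnegative and nonzero. Let $\phi_G$ be the first potential of $G$, so that $\log v+\phi=H+\phi_G$. Since $G_t$ has mean zero on every circle, the circular mean of $\phi_G$ is constant. Hence
\[
 \osc(\log v+\phi)\ge\osc H=\frac\delta2\int\eta^2 .
\]
On the other hand, $F$ is supported in $\{0\le t\le1/\delta\}$, where $(F_t,F_\theta)=-\eps(\cos\theta,\sin\theta)+O(\delta^2)$. Thus $\|F\|_{L^2}^2=2\pi\delta\int\eta^2+O(\delta^2)$. Letting $\delta\to0$ shows that $1/(4\pi)$ is optimal, which completes the proof of Theorem~\ref{thm:gibbs}.

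\medskip
\noindent\emph{The formula for $m$ fails just beyond $L^2$.}
In the same construction take $\eps(t)=t^{-1/2}$ for large $t$. Then $|F|\le C|x|^{-1}(\log|x|)^{-1/2}$ at infinity, so $F\in L^{2,s}$ for every $s>2$. Each mode $(f_1\cos n\theta,f_2\sin n\theta)$, $n=1,2$, of \eqref{eq:G} equals $\nabla(y_1\cos n\theta)+\np(y_2\sin n\theta)$ provided that
\[
 (y_1\pm y_2)'\mp n(y_1\pm y_2)=f_1\pm f_2 .
\]
The bounded solutions of these equations tend to $0$ as $t\to\infty$, and are multiples of $e^{nt}$ for $t\le0$. Hence $F=\nabla\phi+\np\beta$ with smooth $\phi,\beta\in C_0$. Nevertheless $v\asymp(\log|x|)^{-1/2}$ tends to $0$. If a solution $\tilde v$ were bounded below by a positive constant, \eqref{eq:comp} would give $v\le c\tilde v$ for every $c>0$. So no invariant density is comparable to $e^{-\phi}$.

\medskip
\noindent\emph{The potential $\omega$ cannot be replaced by $\beta$.}
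Let $b=\nabla\phi+\np\beta$, where $\phi,\beta$ are smooth and radial and, for large $|x|$,
\[
 \phi=\ell^{-1/2}\cos\ell,\qquad\beta=\ell^{-1/2}\sin\ell,\qquad\ell=\log\log|x| .
\]
Then $|b|\le C(|x|\log|x|)^{-1}$ at infinity, so $b\in L^{2,s}$ for every $s>1$. Both potentials tend to $0$, and $m=e^{-\phi}\to1$. However, $d\omega=e^{-\phi}d\beta$ gives $\omega=-\frac12\log\ell+O(1)$. By Theorem~\ref{thm:red} there is no bounded reduction. In particular, the space $L^{2,1}$ in Corollary~\ref{cor:suff} is optimal in the Lorentz scale.

\medskip
\noindent\emph{There is no linear criterion beyond $L^2$.}
By Theorem~\ref{thm:red}, the bounded drifts in $L^2$ that admit an $L^p$ reduction form a vector space. We show that this fails in $L^r$, for all $r>2$ and $p>2$. Choose $\delta$ with $0<\delta-2/p<1-2/r$, and put $\kappa=2\delta-2/p$. Let $\phi,\psi$ be smooth functions of $\rho=|x|$ that vanish near $0$, with
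\[
 \phi=\rho^{-\delta}\cos\rho^\kappa,\qquad\psi=\rho^{-\delta}\sin\rho^\kappa\qquad\text{for large }\rho .
\]
The drift $b=\nabla\phi+e^\phi\np\psi$ is $O(\rho^{\delta-2/p-1})$, so it lies in $L^r\cap L^\infty$. It has the $L^p$ reduction $(e^{-\phi},\psi)$.

The drift $2b$ has the reduction $(e^{-2\phi},\psi_2)$, where $d\psi_2=2e^{-\phi}d\psi$. By \eqref{eq:comp}, $e^{-2\phi}$ is its only invariant density that tends to $1$. Let $\rho_n=(2\pi n)^{1/\kappa}$. On $[\rho_n,\rho_{n+1}]$ the function $\psi_2$ oscillates by $O(\rho_n^{-\delta})$, and its increment is
\[
 -2\int_{\rho_n}^{\rho_{n+1}}\phi\,d\psi+O(\rho_n^{-3\delta})=-(2\pi+o(1))\rho_n^{-2\delta}.
\]
Summing over $n$, we see that $\psi_2$ has a limit and that $\psi_2-\psi_2(\infty)\asymp\rho^{\kappa-2\delta}=\rho^{-2/p}$. This function is not in $L^p$. Hence $b$ admits an $L^p$ reduction and $2b$ does not.

\end{document}
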